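\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\fifisq}{\mathbb{F}_{q^2}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Counting semisimple symplectic characters]
{Counting semisimple symplectic characters of finite unitary groups by a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$. We give a short proof of the theorem,
due to Vinroot and to Srinivasan and Vinroot, that $\U(2m,\fifisq)$ has exactly
$q^{m-1}$ irreducible characters of degree prime to $p$ and Frobenius-Schur
indicator $-1$. The number is obtained by computing a trace on the
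Gelfand-Graev Hecke algebra in two bases. No parametrization of characters is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\U(2m,\fifisq)$, where $m\geq 1$ and $q$ is a power of an odd prime $p$.
An irreducible complex character of $G$ is \emph{semisimple} if $p$ does not
divide its degree, and \emph{symplectic} if it is real-valued but is not
afforded by a real representation. While studying extensions of characters by
the transpose-inverse automorphism, Gow and Vinroot \cite{GoVi08} conjectured
that exactly $q^{m-1}$ characters of $G$ have both properties. This was proved
by Vinroot \cite{Vi09} and by Srinivasan and Vinroot \cite{SrVi12}. Our purpose
is to give a simpler proof.

Section \ref{Pre} fixes notation. In Section \ref{RegSemi} we write down a
basis of the Hecke algebra $\cH$ of the Gelfand-Graev character, and we reduce
the problem to a sum of central character values over the real-valued
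constituents of that character. In Section \ref{Main} we recognize this sum as
the trace of an operator on $\cH$. The operator permutes the basis, and
counting its fixed points gives Theorem \ref{MainThm}.

The earlier proofs begin with a parametrization of the semisimple characters,
which rests on Deligne-Lusztig theory (in \cite{Vi09}, through the
characteristic map to symmetric functions). Complex conjugation and central
characters are then expressed in terms of the parameters, indicators are found
from a formula in \cite{Vi10}, and the symplectic characters are matched with
self-dual polynomials of constant term $-1$. We need neither the parameters nor
the polynomials, and so we do not recover that bijection. Apart from general
character theory, we quote only the Bruhat decomposition and two textbook
properties of Alvis-Curtis duality, stated in Theorem \ref{Duality}. These
properties do not concern reality, and they are already used in obtaining the
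formula of \cite{Vi10}.

The three lemmas of Section \ref{RegSemi} are known, and we include their
proofs. Lemma \ref{Basis} is the unitary case of the argument of Gelfand,
Graev, and Steinberg for multiplicity one (see \cite[Theorem 49]{St68} and
\cite[Section 8.1]{Ca85}). Lemma \ref{Sign} is due to Prasad \cite{Pr98}, and
the element $t$ used in it appears in \cite{Vi10}. Lemma \ref{Transfer} combines
the theorem of Green, Lehrer, and Lusztig \cite{GLL76} with the observation of
Vinroot \cite{Vi10} that duality preserves indicators. The idea of comparing
real-valued constituents with self-inverse double cosets goes back to Frame
\cite{Fr41}, for permutation characters. Our contribution is the count in
Section \ref{Main}, which applies a twisted form of this idea to $\cH$.

\section{Preliminaries} \label{Pre}

\subsection{Frobenius-Schur indicators}

For an irreducible character $\chi$ of a finite group, we write $\chi^\vee$ for
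its complex conjugate, $\omega_\chi$ for its central character, and $\ep(\chi)$
for its Frobenius-Schur indicator. Thus $\ep(\chi)$ is $1$ if $\chi$ is afforded
by a real representation ($\chi$ is then \emph{orthogonal}), $-1$ if $\chi$ is
symplectic, and $0$ if $\chi\neq\chi^\vee$. If $\chi=\chi^\vee$, a module
affording $\chi$ carries a non-degenerate invariant bilinear form $B$, and
$B(x,y)=\ep(\chi)B(y,x)$. A symplectic character has even multiplicity in the
character of any real representation.

\subsection{The finite unitary group}

Put $n=2m$ and $i'=n+1-i$, and write $\bar a=a^q$ for $a\in\fifisq$. For an
$n$-by-$n$ matrix $X$, let $\bar X$ be its entrywise conjugate, and let
$X^\dagger$ be its reflection in the antidiagonal, so that
$(X^\dagger)_{ij}=X_{j'i'}$ and $(XY)^\dagger=Y^\dagger X^\dagger$. We realize
$G$ as the isometry group of the Hermitian form $\sum_i \bar x_iy_{i'}$, that is,
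\[
G=\{g\in\GL(n,\fifisq)\mid \bar g^\dagger=g^{-1}\}.
\]
We identify the center of $G$ with $Z=\{z\in\fifisq\mid z\bar z=1\}$. Let $U$ be
the group of upper unitriangular matrices in $G$. By the Bruhat decomposition,
each double coset $UgU$ contains exactly one monomial matrix.

For $i<j$ and $b\in\fifisq$, we have the root element
\[
x_{ij}(b)=I+bE_{ij}-\bar bE_{j'i'},
\]
where the $E_{ij}$ are the matrix units. It lies in $U$, since $Y=x_{ij}(b)-I$
satisfies $\bar Y^\dagger=-Y$ and $Y^2=0$. Choose an additive character $\theta$
of $\fifisq$ for which $\eta(b)=\theta(b-\bar b)$ is non-trivial, and define a
linear character of $U$ by $\psi(u)=\theta\big(\sum_i u_{i,i+1}\big)$. Then
\begin{equation} \label{psi}
\psi(x_{ij}(b))=\begin{cases}\eta(b)&\text{if } j=i+1,\\
1&\text{if } j>i+1,\end{cases}
\end{equation}
so $\psi$ is non-degenerate.

Finally, fix $c\in\fifisq$ with $c\bar c=-1$, and let
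\[
t=\mathrm{diag}(c,-c,\ldots,c,-c).
\]
Since $t^\dagger=-t$, we have $t\in G$, and $t^2=c^2\in Z$. Conjugation by $t$
multiplies the $(i,j)$ entry of a matrix by $(-1)^{i-j}$, so
$\psi(tut^{-1})=\psi(u)^{-1}$ for $u\in U$.

\section{Regular and semisimple characters} \label{RegSemi}

\subsection{The Gelfand-Graev Hecke algebra}

The irreducible constituents of the Gelfand-Graev character
$\Gamma=\Ind_U^G\psi$ are called \emph{regular}. Let
\[
e=\frac1{|U|}\sum_{u\in U}\psi(u)^{-1}u\in\cplx G
\qquad\text{and}\qquad \cH=e\,\cplx G\,e.
\]
If $V_\chi$ affords the irreducible character $\chi$, then
$\dim eV_\chi=\langle\Gamma,\chi\rangle$, and the Wedderburn decomposition of
$\cplx G$ gives $\cH\cong\prod_\chi\mathrm{End}(eV_\chi)$.

Let $\cB$ be the set of elements of $G$ of the block form
\begin{equation} \label{block}
w=\begin{pmatrix} &&&a_1I_{n_1}\\ &&a_2I_{n_2}&\\ &\cdots&&\\ a_rI_{n_r}&&&
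\end{pmatrix},
\qquad n_1+\cdots+n_r=n,\quad n_k\geq1,\quad a_k\in\fifisq^\times.
\end{equation}
Such a matrix determines its $n_k$ and $a_k$, and satisfies $w^\dagger=w$. It
therefore lies in $G$ exactly when $w^{-1}=\bar w$, that is, when
\begin{equation} \label{unitary}
n_{r+1-k}=n_k\quad\text{and}\quad a_{r+1-k}=\bar a_k^{-1}\quad\text{for all }k.
\end{equation}

\begin{lemma} \label{Basis}
The elements $ewe$, for $w\in\cB$, form a basis of $\cH$. The character $\Gamma$
is multiplicity-free.
\end{lemma}

\begin{proof}
As $w$ runs over the monomial matrices in $G$, the elements $ewe$ span $\cH$ and
have disjoint supports, so the nonzero ones form a basis. We have $ewe\neq0$ if
and only if
\begin{equation} \label{compatible}
\psi(u)=\psi(w^{-1}uw)\quad\text{for all } u\in U\cap wUw^{-1}.
\end{equation}
Indeed, $\psi(u)\,ewe=euwe=\psi(w^{-1}uw)\,ewe$ for such $u$, while if
\eqref{compatible} holds, then $w$ has coefficient $|U\cap wUw^{-1}|/|U|^2$ in
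$ewe$.

Suppose $w$ satisfies \eqref{compatible}, and let its nonzero entry in row $i$
be $d_i$, in column $\pi(i)$. If $\pi(i)<\pi(i+1)$, then
\[
w^{-1}x_{i,i+1}(b)\,w=x_{\pi(i),\pi(i+1)}(bd_{i+1}/d_i)\in U
\]
for all $b$. By \eqref{psi} and \eqref{compatible}, this forces
$\pi(i+1)=\pi(i)+1$ and $d_{i+1}=d_i$. So if we cut the rows at the descents of
$\pi$, each piece consists of one scalar block. Different blocks occupy disjoint
intervals of columns, so at each descent the next block lies wholly to the left
of the previous one. Hence $w\in\cB$.

Conversely, let $w\in\cB$ and $u\in U\cap wUw^{-1}$. An entry of $u$ lying above
the diagonal blocks of sizes $n_1,\ldots,n_r$ is moved below the diagonal in
$w^{-1}uw$, and so is zero. Thus $u$ is block diagonal, and $w^{-1}uw$ has the
same blocks in reverse order. This gives \eqref{compatible}.

The anti-automorphism $\dagger$ of $G$ preserves $U$ and $\psi$, and fixes each
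$w\in\cB$. Its linear extension is then an anti-automorphism of $\cH$ fixing a
basis. So $\cH$ is commutative, and $\dim eV_\chi\leq1$ for all $\chi$.
\end{proof}

\subsection{Indicators of regular characters}

Multiplicity one reduces the indicator of a real-valued regular character to a
value of its central character.

\begin{lemma}[Prasad] \label{Sign}
If $\chi$ is regular and real-valued, then $\ep(\chi)=\omega_\chi(c^2)$.
\end{lemma}

\begin{proof}
Let $v$ span the line $eV_\chi$, and let $B$ be a non-degenerate invariant
bilinear form on $V_\chi$. Since $U$ acts on $tv$ by $\psi^{-1}$, we have
$B(ex,tv)=B(x,tv)$ for all $x$. Hence $B(v,tv)\neq0$, and the claim follows from
\[
B(v,tv)=B(tv,t^2v)=\omega_\chi(c^2)\,\ep(\chi)\,B(v,tv). \qedhere
\]
\end{proof}

\subsection{Duality}

Let $P_J$, for $J\subseteq\{1,\ldots,m\}$, be the standard parabolic subgroups
of $G$, with $P_\varnothing$ the upper triangular subgroup. If $V$ affords
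$\chi$, let $\chi_J$ be the character of $P_J$ on the vectors of $V$ fixed by
the unipotent radical of $P_J$. The duality of Alvis, Curtis, and Kawanaka is
the linear operator defined by
\[
D\chi=\sum_J(-1)^{|J|}\,\Ind_{P_J}^G\chi_J.
\]
Let $u_0\in G$ be regular unipotent, that is, unipotent with a single Jordan
block. Such elements form one conjugacy class of $G$. For the following, see
\cite[Sections 8.2 and 8.3]{Ca85}.

\begin{thm} \label{Duality}
\begin{enumerate}
\item The operator $D$ is an isometry of the group of virtual characters of $G$,
and $D^2=1$.
\item The virtual character $D\Gamma$ takes the value $|C_G(u_0)|$ on the class
of $u_0$, and vanishes elsewhere.
\end{enumerate}
\end{thm}

By (1), there is an involution $\chi\mapsto\chi^*$ of the set of irreducible
characters of $G$ such that $D\chi=\pm\chi^*$.

\begin{lemma} \label{Transfer}
An irreducible character $\chi$ of $G$ is semisimple if and only if $\chi^*$ is
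regular. Moreover, $\ep(\chi^*)=\ep(\chi)$.
\end{lemma}

\begin{proof}
By Theorem \ref{Duality},
$\chi(u_0)=\langle\chi,D\Gamma\rangle=\pm\langle\chi^*,\Gamma\rangle$. By Lemma
\ref{Basis}, this is $\pm1$ if $\chi^*$ is regular, and $0$ otherwise. As $u_0$
is a $p$-element, the integer $\chi(u_0)$ is congruent to $\chi(1)$ modulo $p$,
which proves the first statement.

Since $D$ commutes with complex conjugation, $\chi$ is real-valued exactly when
$\chi^*$ is. If $\chi$ is orthogonal, then each $\Ind_{P_J}^G\chi_J$ is afforded
by a real representation, so every symplectic character has even multiplicity in
$D\chi=\pm\chi^*$. Thus $\chi^*$ is orthogonal. The converse follows from
$\chi^{**}=\chi$.
\end{proof}

\section{Proof of the main theorem} \label{Main}

For $z\in Z$, define
\[
S(z)=\sum_{\chi\text{ regular},\ \chi=\chi^\vee}\omega_\chi(z).
\]
We need $S(1)$ and $S(c^2)$, and the next two lemmas compute all of these sums.

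\begin{lemma} \label{Trace}
The sum $S(z)$ is the number of $w\in\cB$ whose blocks in \eqref{block} satisfy
\begin{equation} \label{fixed}
a_k=(-1)^{n_k}z\bar a_k\quad\text{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\iota(g)=tg^{-1}t^{-1}$ to a $\cplx$-linear anti-automorphism of
$\cplx G$. Inversion and conjugation by $t$ each replace $\psi$ by $\psi^{-1}$,
so $\iota(e)=e$. Viewing $z$ as an element of $G$, we obtain a linear operator
$h\mapsto z\,\iota(h)$ on $\cH$. We compute its trace in two bases.

Let $e_\chi\in\cplx G$ be the primitive central idempotent of $\chi$. As
$\Gamma$ is multiplicity-free, the elements $ee_\chi$, for $\chi$ regular, form
a basis of $\cH$. We have
$z\,\iota(ee_\chi)=\omega_{\chi^\vee}(z)\,ee_{\chi^\vee}$, so the trace is
$S(z)$.

For $w\in\cB$, we have $z\,\iota(ewe)=ew'e$, where $w'=zt\bar wt^{-1}\in G$.
The nonzero entries of the $k$-th block of $w$ are in positions $(i,j)$ with
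\[
j-i=n-2(n_1+\cdots+n_{k-1})-n_k\equiv n_k\pmod 2.
\]
So $w'$ is the element of $\cB$ obtained by replacing each $a_k$ by
$(-1)^{n_k}z\bar a_k$. By Lemma \ref{Basis}, the trace is the number of
$w\in\cB$ with $w'=w$.
\end{proof}

\begin{lemma} \label{Count}
If $z$ has $\rho(z)$ square roots in $Z$, then
$S(z)=q^{m-1}\big(q-1+\rho(z)\big)$.
\end{lemma}

\begin{proof}
We count the solutions of \eqref{unitary} and \eqref{fixed}. The block sizes
are symmetric, so they are specified by an arbitrary subset
$A\subseteq\{1,\ldots,m\}$, namely the set of those rows among the first $m$ at
which a block ends.

Consider a block ending at a row in $A$. The map $a\mapsto a/\bar a$ from
$\fifisq^\times$ to $Z$ is onto, with fibers of size $q-1$, so \eqref{fixed}
allows $q-1$ values for its scalar $a_k$. The opposite scalar
$a_{r+1-k}=\bar a_k^{-1}$ then satisfies \eqref{fixed} as well. These pairs
account for all of the blocks if $m\in A$. If $m\notin A$, there is also a
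middle block. Its size is even, so the conditions on its scalar $a$ are
$a\in Z$ and $a^2=z$, which leave $\rho(z)$ choices.

Each of the rows $1,\ldots,m-1$ thus contributes a factor $1+(q-1)=q$ to the
count, and row $m$ contributes $(q-1)+\rho(z)$.
\end{proof}

\begin{thm} \label{MainThm}
For every odd prime power $q$ and every $m\geq1$, the group $\U(2m,\fifisq)$ has
exactly $q^{m-1}$ semisimple symplectic characters.
\end{thm}

\begin{proof}
By Lemma \ref{Transfer} we may count regular symplectic characters instead, and
by Lemma \ref{Sign} their number is $\frac12\big(S(1)-S(c^2)\big)$. The square
roots $\pm1$ of $1$ are distinct and lie in $Z$, whereas the square roots
$\pm c$ of $c^2$ have norm $-1$ and do not. So $\rho(1)=2$ and $\rho(c^2)=0$,
and Lemma \ref{Count} gives $S(1)-S(c^2)=2q^{m-1}$.
\end{proof}

The same computation gives $\frac12\big(S(1)+S(c^2)\big)=q^m$ orthogonal
characters, among either the regular or the semisimple characters of $G$. In
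particular, it reproves the count of $q^m+q^{m-1}$ real-valued semisimple
characters of $G$ in \cite[Theorem 4.4]{GoVi08}.

\end{document}
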